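\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Positive circuits and number of attractors:\\ a short proof of Richard's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a self-map of a product of finite integer intervals. Richard bounded the number of asynchronous attractors of $F$ in terms of the positive circuits of its local interaction graphs and of the thresholds at which they occur. We prove this bound, in its full form, directly from the definitions. The bound counts the boxes into which the thresholds cut the state space, and one induction on distance shows that no box meets two attractors. The theorem of Richard and Comet, on which the original proof rests, is not used and follows as a special case.

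\medskip\noindent
\emph{Key words:} discrete dynamical system, asynchronous attractor, interaction graph, positive circuit, feedback vertex set.
\end{abstract}

\section{Introduction}

This note concerns the number of attractors of a map $F:X\to X$, where $X=\prod_{i=1}^n X_i$ is a product of finite integer intervals and the coordinates are updated one at a time. Since the work of Thomas~\cite{T73}, such systems have served as models of gene networks, with attractors standing for the lasting regimes of a cell. Experiments say more about which genes activate or repress each other than about $F$ itself. Hence the question: \emph{how many attractors can a given pattern of interactions support?}

The interactions are recorded by signed directed graphs on $\{1,\dots,n\}$. There is a \emph{local interaction graph} for each state and each choice of directions, and the \emph{global interaction graph} is their union. A circuit is \emph{positive} when the product of its signs is $1$. Extending a Boolean result of Remy, Ruet and Thieffry~\cite{RRT08}, Richard and Comet established a discrete form of a conjecture of Thomas:

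\begin{theorem}[\cite{RC07}]\label{th:rc}
If no local interaction graph of $F$ contains a positive circuit, then there is exactly one attractor.
\end{theorem}

For a class of Boolean networks, Aracena, Demongeot and Goles~\cite{ADG04,A08} showed that there are at most $2^{|I|}$ fixed points when the set $I$ meets all the positive circuits of the global graph. Richard then found a common generalization:

\begin{theorem}[\cite{R09}]\label{th:weak}
If $I\subseteq\{1,\dots,n\}$ meets all the positive circuits of all the local interaction graphs of $F$, then there are at most $\prod_{i\in I}|X_i|$ attractors.
\end{theorem}

The main theorem of~\cite{R09}, restated below as Theorem~\ref{th:main}, is sharper: $|X_i|$ is replaced by one plus the number of thresholds at which $i$ lies on a local positive circuit. Its proof is an induction on $I$ through truncated copies of $F$, and it takes Theorem~\ref{th:rc} as given for the base case. Schwieger and Tonello~\cite{ST23} later obtained another proof, by elimination of variables, for Boolean networks and the global graph. If moreover only fixed points are counted, there is a short argument, going back to Aracena and presented in the survey~\cite{R19}: two fixed points cannot agree on~$I$.

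We give an argument of comparable length for the full theorem, with multivalued coordinates, local graphs, thresholds and arbitrary attractors. The thresholds cut $X$ into boxes, and everything follows from one fact: \emph{if $x$ and $y$ lie in the same box and $x$ cannot take a step toward $y$, then there is a path from $y$ to $x$.} No earlier result is invoked.

Sections~\ref{sec:dyn} and~\ref{sec:graph} contain the definitions, which are those of~\cite{R09}. The proof is in Section~\ref{sec:proof}. Section~\ref{sec:comments} identifies the ideas it borrows and records two by-products.

\section{Asynchronous dynamics and attractors}\label{sec:dyn}

Throughout, $X=\prod_{i=1}^n X_i$, where each $X_i$ is a finite integer interval with at least two elements, and $F=(f_1,\dots,f_n)$ maps $X$ into $X$. We write $e_i$ for the $i$th unit vector and put $d(x,y)=\sum_i|x_i-y_i|$.

\begin{definition}
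The \emph{asynchronous state transition graph} $\Gamma(F)$ has vertex set $X$. Its edges are the pairs $(x,x+se_i)$ with $s\in\{-1,1\}$ and $s\,(f_i(x)-x_i)>0$.
\end{definition}

\begin{definition}
A non-empty subset of $X$ that no edge of $\Gamma(F)$ leaves is a \emph{trap domain}. The inclusion-minimal trap domains are the \emph{attractors}.
\end{definition}

The attractors with one element are the fixed points of $F$. Two attractors with a common state are equal, because their intersection is a trap domain.

\section{Local interaction graphs and thresholds}\label{sec:graph}

Put $X'=\{(x,v)\in X\times\{-1,1\}^n : x+v\in X\}$.

\begin{definition}\label{def:local}
For $(x,v)\in X'$, the \emph{local interaction graph} $G_F(x,v)$ has vertex set $\{1,\dots,n\}$. It has an edge from $j$ to $i$ (possibly with $j=i$) when the \emph{threshold} $x_i+v_i/2$ lies strictly between $f_i(x)$ and $f_i(x+v_je_j)$. This edge carries the sign of the discrete derivative
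\[
\frac{f_i(x+v_je_j)-f_i(x)}{v_j}.
\]
The \emph{global interaction graph} $G(F)$ is the union of the graphs $G_F(x,v)$.
\end{definition}

\begin{definition}
A \emph{circuit} is a directed cycle without repeated vertices; loops count as circuits. It is \emph{positive} if the signs of its edges have product $1$. A set of vertices that meets every positive circuit is a \emph{positive feedback vertex set}.
\end{definition}

\begin{definition}
For $1\le i\le n$, let
\[
T_i=\{\,x_i+v_i/2 : (x,v)\in X' \text{ and $i$ is on a positive circuit of } G_F(x,v)\,\}.
\]
\end{definition}

This is the set denoted $T_i(G_F)$ in~\cite{R09}. Each of its elements lies halfway between two consecutive points of $X_i$, so $T_i$ cuts $X_i$ into $|T_i|+1$ intervals.

\section{Positive circuits and number of attractors}\label{sec:proof}

\begin{theorem}[main theorem of \cite{R09}]\label{th:main}
If $I$ is a positive feedback vertex set of $G_F(x,v)$ for every $(x,v)\in X'$, then the number of attractors of $\Gamma(F)$ is at most
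\[
\prod_{i\in I}\big(|T_i|+1\big).
\]
\end{theorem}

\begin{proof}
Cut $X_i$ at the points of $T_i$ for each $i\in I$, and leave the other intervals whole. This partitions $X$ into $\prod_{i\in I}(|T_i|+1)$ products of intervals, which we call \emph{boxes}. It suffices to show that each box $Y$ meets at most one attractor.

Let $y\in Y$. Say that a state $x\in Y$ is \emph{blocked} if none of its successors in $\Gamma(F)$ is closer to $y$, that is, if $(f_i(x)-x_i)(y_i-x_i)\le 0$ for all $i$. We prove by induction on $d(x,y)$ that
\begin{equation}\label{eq:claim}
\text{$\Gamma(F)$ has a path from $y$ to every blocked state $x\in Y$.}
\end{equation}
For $x=y$, take the path of length zero. Otherwise $J=\{i : x_i\ne y_i\}$ is non-empty. Choose $v$ with $(x,v)\in X'$ and $v_i=\operatorname{sign}(y_i-x_i)$ for $i\in J$; the other coordinates of $v$ can be chosen because $|X_i|\ge 2$. As $x$ is blocked, $v_if_i(x)\le v_ix_i$ for all $i\in J$. We claim that these inequalities persist at some neighbour of $x$: there is $j\in J$ such that
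\begin{equation}\label{eq:step}
v_if_i(x+v_je_j)\le v_ix_i\qquad\text{for all } i\in J.
\end{equation}
If not, then for every $j\in J$ there is $i\in J$ with
\[
v_if_i(x)\le v_ix_i<v_if_i(x+v_je_j).
\]
These are integers, so $v_ix_i+1/2=v_i(x_i+v_i/2)$ lies strictly between the outer two, and $G_F(x,v)$ has an edge from $j$ to $i$ of sign $v_jv_i$. Following such edges until a vertex repeats, we find a circuit inside $J$. Its sign is the product of $v_i^2$ over its vertices, so it is positive and contains some $i\in I$. Then $x_i+v_i/2$ belongs to $T_i$ and separates $x_i$ from $y_i$, although $x$ and $y$ are in the same box. This contradiction proves~\eqref{eq:step}.

With $j$ as in~\eqref{eq:step}, the state $z=x+v_je_j$ is in $Y$ and is closer to $y$ than $x$ is. It agrees with $y$ outside $J$, and
\[
v_if_i(z)\le v_ix_i\le v_iz_i\le v_iy_i\qquad\text{for all } i\in J.
\]
So $z$ is blocked, and by induction there is a path from $y$ to $z$. For $i=j$ the middle inequality is strict, so $(z,x)$ is an edge of $\Gamma(F)$. This proves~\eqref{eq:claim}.

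Now let $A$ and $B$ be attractors that meet $Y$. Take $y\in B\cap Y$, and take $x\in A\cap Y$ as close to $y$ as possible. A successor of $x$ closer to $y$ would again lie in $A\cap Y$, so $x$ is blocked. By~\eqref{eq:claim}, $x$ is reachable from $y$. Hence $x\in B$, and $A=B$.
\end{proof}

\begin{corollary}
Theorems~\ref{th:rc} and~\ref{th:weak} hold, and the bounds of Theorems~\ref{th:weak} and~\ref{th:main} apply to the number of fixed points of $F$.
\end{corollary}

\begin{proof}
For Theorem~\ref{th:rc}, take $I=\emptyset$; an attractor exists because $X$ is a finite trap domain. For Theorem~\ref{th:weak}, use $|T_i|+1\le|X_i|$. Finally, each fixed point forms an attractor.
\end{proof}

\begin{remark}
The hypothesis on $I$ passes to subgraphs. The bounds therefore hold when $I$ is a positive feedback vertex set of $G(F)$. They also hold when $I$ is one for all the larger local graphs, also considered in~\cite{R09}, in which every non-zero discrete derivative gives an edge.
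\end{remark}

\begin{remark}
The statement in~\cite{R09} reads ``less than''. This is meant in the weak sense, as the proof there and the case $I=\emptyset$ show.
\end{remark}

\section{Comments}\label{sec:comments}

\subsection{Relation to earlier proofs}

Several ingredients above are borrowed. Counting by boxes extends Aracena's argument that a Boolean fixed point is determined by its coordinates in $I$, and the cancellation of the signs $v_jv_i$ around a circuit comes from the same argument~\cite{A08,R19}. Producing a circuit in a single local graph, by examining the neighbours of one state in the direction of another within an induction, is the method of Remy, Ruet and Thieffry~\cite{RRT08}. They modelled it on work of Shih and Dong~\cite{SD05}, and Richard and Comet~\cite{RC07} carried it to the multivalued setting. For $I=\emptyset$, the proof above should be regarded as a compact form of that method, and no novelty is claimed for this case. Closest states of two Boolean attractors or trap spaces are used in~\cite[Proposition~1]{R15} and in~\cite{RT23}.

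The simplification comes from noticing that the circuit so produced has all its thresholds between the two states being compared. The argument can therefore be run inside one box, on $F$ itself, and the general bound then costs no more than the case $I=\emptyset$. The proof in~\cite{R09} needs Theorem~\ref{th:rc} and, on top of it, an induction on $I$, a truncated map for each interval, a comparison of the local graphs and thresholds of that map with those of $F$, and an injection between their attractors. None of these is needed here. Building the path backwards from $x$ also avoids a separate treatment of loops, since~\eqref{eq:step} supplies both the last edge of the path and the hypothesis for the next step.

\subsection{Reachability inside a box}

The path constructed in~\eqref{eq:claim} stays in $Y$ and has length $d(x,y)$. Moreover, the proof that a nearest point of $A\cap Y$ is blocked does not use the assumption $y\in B$. Thus, if an attractor $A$ meets a box $Y$, every $y\in Y$ reaches each of its nearest points $x\in A\cap Y$ in exactly $d(x,y)$ steps, without leaving $Y$. For $I=\emptyset$ this gives the known existence of geodesics to the unique attractor (see~\cite{RC07,R19}).

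\subsection{Choice of the thresholds}

The proof uses only one property of the cuts: each local positive circuit has a vertex whose threshold is one of them. So let $S_i\subseteq T_i$, for $1\le i\le n$, be sets such that every positive circuit of every $G_F(x,v)$ has a vertex $i$ with $x_i+v_i/2\in S_i$. Cutting each $X_i$ at $S_i$, the same proof bounds the number of attractors by
\[
\prod_{i=1}^n\big(|S_i|+1\big).
\]
Theorem~\ref{th:main} is the case where $S_i=T_i$ for $i\in I$ and $S_i=\emptyset$ otherwise.

Other choices can be better. On $X=\{0,1,2\}\times\{0,1\}$, let
\[
f_1(x)=\min(x_1,1)\,(1+x_2),\qquad f_2(x)=\max(x_1-1,\,x_2).
\]
With $v=(1,1)$, the graph $G_F((0,0),v)$ has a positive loop at each vertex, and $G_F((1,0),v)$ has a positive circuit of length two. Hence $I=\{1,2\}$ is forced, $T_1=\{1/2,3/2\}$ and $T_2=\{1/2\}$, and Theorem~\ref{th:main} gives $6$. Since $f_1(1,x_2)=f_1(2,x_2)$, no loop at vertex $1$ has threshold $3/2$, so we may take $S_1=S_2=\{1/2\}$. This gives $4$, which is exact: $(0,0)$, $(0,1)$, $(1,0)$ and $(2,1)$ are fixed points.

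\end{document}
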